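\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rh}{R\mathcal{H}\mathit{om}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gev}{\mathrm{gev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lt}{\otimes^{L}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
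\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}

\title{Gevrey solutions of holonomic $\D$-modules\\ on subanalytic open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle a conjecture of Guillermou and Schapira on the holomorphic solutions of a holonomic system which have Gevrey growth at the boundary. Its first assertion holds in a uniform form: locally there is a number $\sigma_0$, depending only on the system, such that on every subanalytic open set a growth condition of exponent $\sigma>\sigma_0$ does not change the solution complex. Its second assertion, that the solution sheaf changes only at a discrete set of exponents, fails for every irregular meromorphic connection. On a curve, the exponents at which it changes fill the interval between $0$ and the largest slope.
\end{abstract}

\tableofcontents

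\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Near an irregular singular point, the growth of the solutions of an ordinary differential equation is governed by the slopes of its Newton polygon. Komatsu \cite{Ko73} and Ramis \cite{Ra78} expressed this by comparison theorems in Gevrey classes. Results of this kind in several variables are due to Honda \cite{Ho91,Ho93} and, along a smooth hypersurface, to Laurent and Mebkhout \cite{LM99}. The subanalytic site of \cite{KS01} makes it possible to impose a growth condition at the boundary of an arbitrary subanalytic open set. The case of polynomial growth is well understood. By \cite{Ka84} this condition does not change the solution complex of a regular holonomic module, and the irregular case is treated in \cite{Mor13} and \cite{DK16}.

Guillermou and Schapira \cite{GS16} constructed sheaves of holomorphic functions bounded by $\exp(h\,d_U^{-\sigma})$, where $d_U$ is the distance to the boundary of the open set $U$. Their Conjecture 4.5.7 makes two predictions for a holonomic module. The first is that, if all the exponents $\sigma$ are allowed, one recovers the whole solution complex. The second is that the solution sheaf of exponent $\sigma$ changes only when $\sigma$ crosses a discrete set, as the finiteness of the set of slopes suggests.

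Our purpose is to prove the first prediction and to disprove the second. For the first we obtain more than was conjectured. Theorem \ref{teo:main} gives, locally, one bound $\sigma_0$ such that every real exponent $\sigma>\sigma_0$ is sufficient on all subanalytic open sets at once, however thin their cusps and however high their contact with the singular locus. On the other hand, Theorem \ref{teo:jumps} shows that the solution sheaves of an irregular meromorphic connection change at every exponent in an interval. On a curve the two theorems together determine all the exponents of change. In higher dimension we do not claim that our $\sigma_0$ is optimal, and we do not discuss the constructibility statement which is also proposed in \cite{GS16}.

The reason for the uniformity is seen in the local model, where the system has a solution $e^{\varphi}$ and $1/\varphi$ is a monomial. Its cohomology is that of $U$ relative to the region where $e^\varphi$ exceeds the allowed growth. If $\sigma$ is larger than the degree of the monomial, a point of this region is much closer to the polar divisor than to the boundary of $U$. We can then contract the region toward the divisor by rescaling the coordinates, and this motion never meets the boundary. The shape of $U$ therefore plays no role. For small $\sigma$ it does play a role: the order of contact of the boundary with a Stokes line determines the growth of $e^\varphi$, and this order can be chosen freely.

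We recall the Gevrey sheaves in Section \ref{sec:growth}, where we also introduce the weighted spaces used in the proofs. The local model is studied in Section \ref{sec:model}. In Section \ref{sec:comparison} we reduce the general case to it by the theorems of Kedlaya and Mochizuki, following the pattern used for polynomial growth in \cite{Mor13,DK16}. Section \ref{sec:jumps} deals with small exponents and gives an example. The Appendix contains a de Rham theorem with exponential weights on definable sets.

\section{Growth conditions}\label{sec:growth}

In this section we state the conjecture and prepare the function spaces. Our references are \cite{Ka03} for $\D$-modules and \cite{vdD98} for o-minimal geometry.

\subsection{Gevrey sheaves}

Let $X$ be a complex manifold of dimension $n$, endowed with a distance which is locally Lipschitz equivalent to the Euclidean one. Let $U$ be a relatively compact subanalytic open subset and set $d_U(x)=\operatorname{dist}(x,X\setminus U)$.

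\begin{df}
For $\sigma,h>0$, let $G^{\sigma,h}(U)$ be the space of smooth functions on $U$ all of whose derivatives are $O(\exp(h\,d_U^{-\sigma}))$. We set
$$
G^{(\sigma)}=\bigcup_{h>0}G^{\sigma,h},\qquad
G^{\{\sigma\}}=\bigcap_{h>0}G^{\sigma,h},\qquad
G^{\st}=\bigcup_{\sigma>0}G^{(\sigma)} .
$$
We denote by $G^{\gev}(U)$ the larger space in which $\sigma$ and $h$ may depend on the derivative.
\end{df}

The index used in \cite{GS16} is $s=\sigma+1$. Let $X_{sa}$ be the subanalytic site and $X_{sal}$ the linear subanalytic site, with the natural morphisms $\rho_{sa}:X\to X_{sa}$ and $\rho_{sal}:X_{sa}\to X_{sal}$. The two sites have the same objects and the topology of $X_{sa}$ is finer, so $R\rho_{sal*}$ is fully faithful. We use the following results of \cite{GS16}.
\begin{enumerate}
\item[G1.] A finite subanalytic open covering of $\overline U$ induces a covering of $U$ in $X_{sal}$.
\item[G2.] $G^{(\sigma)}$, $G^{\{\sigma\}}$ and $G^{\st}$ are sheaves on $X_{sal}$, and $G^{\gev}$ is a sheaf on $X_{sa}$. They have no higher cohomology on any $U$.
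\item[G3.] $R\rho_{sal*}$ has a right adjoint $\rho_{sal}^!$. If $U$ has Lipschitz boundary, then $R\Gamma(U;\rho_{sal}^!F)\simeq R\Gamma(U;F)$.
\end{enumerate}
For $*=(\sigma),\{\sigma\},\st$, the Dolbeault complex of $G^*$ is denoted by $\OO^*_{X_{sal}}$, and $\OO^*_{X_{sa}}=\rho^!_{sal}\OO^*_{X_{sal}}$. The Dolbeault complex of $G^{\gev}$ is denoted by $\OO^{\gev}_{X_{sa}}$.

Let $\M$ be a holonomic $\D_X$-module and $\Sol(\M)=\rh_{\D_X}(\M,\OO_X)$. We write $\Sol^*_{sal}(\M)$ and $\Sol^*_{sa}(\M)$ for the solution complexes with values in $\OO^*_{X_{sal}}$ and $\OO^*_{X_{sa}}$. We set $\Sol^*(U;\M)=R\Gamma(U;\Sol^*_{sal}(\M))$, using $X_{sa}$ instead when $*=\gev$. If $\M$ has a finite free resolution $\LL_\bullet$ near $\overline U$, then
\begin{equation}\label{eq:explicit}
\Sol^*(U;\M)\simeq \Hom_{\D}\big(\LL_\bullet,\,G^*(U)^{0,\bullet}\big).
\end{equation}
The same double complex with $C^\infty(U)$ in place of $G^*(U)$ computes $R\Gamma(U;\Sol(\M))$. In this notation, the two assertions of the conjecture are the following.
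\begin{enumerate}
\item[C1.] The morphism $\Sol^{\gev}_{sa}(\M)\to R\rho_{sa*}\Sol(\M)$ is an isomorphism.
\item[C2.] There is a discrete set $\Sigma\subset\R_{>0}$ such that $\Sol^{(\sigma)}_{sa}(\M)\to\Sol^{(\sigma')}_{sa}(\M)$ is an isomorphism whenever $\sigma\le\sigma'$ lie in the same component of $\R_{>0}\setminus\Sigma$.
\end{enumerate}

\subsection{Weighted spaces on definable sets}

Since $\sigma$ may be irrational, we work in the structure $\R_{\mathrm{an}}^{\R}$ generated by the restricted analytic functions and the real powers. It is o-minimal and polynomially bounded \cite{Mi94}, and the word \emph{definable} refers to it. For a definable open set $\Omega\subset\R^N$ put
$$
\delta_\Omega(x)=\min\{\operatorname{dist}(x,\R^N\setminus\Omega),\ (1+|x|)^{-1}\}.
$$
A function on $\Omega$ is \emph{moderate} if it is $O(\delta_\Omega^{-k})$ for some $k$.

\begin{df}
Let $\psi:\Omega\to\R$ be continuous and definable.
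\begin{enumerate}
\item $\E_\psi(\Omega)$ is the space of smooth functions $u$ such that $e^{-\psi}\partial^\beta u$ is moderate for every $\beta$.
\item $\T_\psi(\Omega)$ is the space of distributions which are finite sums $\sum\partial^\beta f_\beta$, where $f_\beta$ is continuous and $e^{-\psi}f_\beta$ is moderate.
\end{enumerate}
The corresponding de Rham complexes are denoted by $\E^\bullet_\psi(\Omega)$ and $\T^\bullet_\psi(\Omega)$.
\end{df}

\begin{lem}\label{lem:basic}
Let $\psi$ and $\epsilon>0$ be continuous definable functions on $\Omega$.
\begin{enumerate}
\item The function $\psi$ is moderate.
\item There is $r\in\E_0(\Omega)$ with $0<r\le\delta_\Omega/2$ and $1/r$ moderate, such that $|\psi(y)-\psi(x)|\le\epsilon(x)$ for $|y-x|\le r(x)$.
\item There is a real function $\tilde\psi\in\E_0(\Omega)$ with $|\tilde\psi-\psi|\le\epsilon$.
\item For a finite definable open covering $\{\Omega_i\}$ of $\Omega$ there is a partition of unity $\theta_i\in\E_0(\Omega)$ such that $\delta_{\Omega_i}\ge c\,\delta_\Omega^k$ on $\operatorname{supp}\theta_i$, for some $c,k>0$.
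\end{enumerate}
\end{lem}
\begin{proof}
The set $K_t=\{\delta_\Omega\ge t\}$ is compact for $t>0$. The supremum of $|\psi|$ on $K_t$ is a definable function of $t$, and polynomial boundedness gives 1.

Let $r_0(t)$ be the supremum of the numbers $s\le t/2$ such that $|\psi(y)-\psi(x)|\le\epsilon(x)$ for $x\in K_t$ and $|y-x|\le s$. It is positive, non-decreasing and definable, so $r_0(t)\ge ct^k$ on $(0,1]$. Take a regularization $\Delta\asymp\delta_\Omega$ with $\partial^\beta\Delta=O(\delta_\Omega^{1-|\beta|})$, see \cite[\S1.4]{Hor83}. A small multiple $r$ of $\Delta^k$ satisfies 2. We obtain 3 by setting $\tilde\psi(x)=\int\psi(x+r(x)y)\eta(y)\,dy$, where $\eta$ is a smooth probability density supported in the unit ball.

For 4, extend $\delta_{\Omega_i}$ by zero and put $q_i=\delta_{\Omega_i}/\max_j\delta_{\Omega_j}$. By 1, the inverse of the denominator is moderate. Choose $\tilde q_i\in\E_0(\Omega)$ within $1/8$ of $q_i$, and a smooth $\chi:\R\to[0,1]$ equal to $0$ below $3/8$ and to $1$ above $7/8$. Then $\theta_i=\chi(\tilde q_i)/\sum_j\chi(\tilde q_j)$ is supported in $\{q_i\ge1/4\}$.
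\end{proof}

We record three consequences, valid for both $\E_\psi$ and $\T_\psi$. The derivatives of a smooth definable map are definable, hence moderate. So these spaces are invariant under definable $C^\infty$ diffeomorphisms. For the same reason, if $\varphi$ is smooth, definable and complex valued, multiplication by $e^{-\varphi}$ changes the weight $\psi$ into $\psi-\re\varphi$. Finally, by 4, these spaces form sheaves for finite definable coverings, and these sheaves have no higher cohomology.

\begin{lem}\label{lem:regularization}
The inclusion $\E_\psi(\Omega)\subset\T_\psi(\Omega)$ induces a quasi-isomorphism of de Rham complexes and, if $\Omega\subset\CC^n$, of Dolbeault complexes. The same holds for $G^{\st}(U)\subset G^{\gev}(U)$ when $U\subset\CC^n$.
\end{lem}
\begin{proof}
Let $P$ be $d$ or $\bar\partial$. There is a locally integrable matrix kernel $E$, smooth outside the origin, with $P(E*u)+E*Pu=u$ for compactly supported $u$. Take $r$ as in Lemma \ref{lem:basic} with $\epsilon=1$, and a cut-off function $\chi$ supported in the unit ball and equal to $1$ near $0$. Set
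$$
Au(x)=\int\chi\big(y/r(x)\big)\,E(y)\,u(x-y)\,dy .
$$
In each of the operators $S=1-PA-AP$ and $[\partial_j,A]$, a derivative falls on $\chi$. Hence they have smooth kernels supported in $|y|\le r(x)$, whose derivatives are bounded by moderate functions of $x$. Such operators send $\T_\psi$ into $\E_\psi$. Moreover $A$ preserves the continuous functions $f$ with $e^{-\psi}f$ moderate. It follows that $A$ preserves $\E_\psi$ and $\T_\psi$, and that it contracts the quotient complex.

For the last claim take $\psi=0$. On the ball $|y|\le r(x)$ the function $d_U(x-y)$ differs from $d_U(x)$ at most by a factor $2$. So $A$ preserves $G^{\st}$ and $G^{\gev}$. If $u=O(\exp(h\,d_U^{-\sigma}))$, then $Su\in G^{\sigma,h'}$ for every $h'>2^\sigma h$. Thus $A$ again contracts the quotient complex.
\end{proof}

The proof of the next result is postponed to Appendix \ref{app}.

\begin{prop}\label{prop:derham}
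There are isomorphisms
$$
H^j\big(\E^\bullet_\psi(\Omega)\big)\simeq\varinjlim_{a\to+\infty}H^j\big(\Omega,\{\psi<-a\};\CC\big)
$$
which commute with restriction to definable open subsets.
\end{prop}

\section{The local model}\label{sec:model}

In this section we treat one exponential factor on a polysector
$$
V=\{\zeta\in\CC^n;\ 0<|\zeta_j|<R,\ |\arg\zeta_j-\theta_j|<\eta\ \ (j\le r),\quad |\zeta_j|<R\ \ (j>r)\},
$$
where $0\le r\le n$ and $0<\eta<\pi/2$. Let
$$
\varphi=\zeta_1^{-\alpha_1}\cdots\zeta_r^{-\alpha_r},\qquad \alpha_j\in\Q_{\ge0},\qquad |\alpha|=\alpha_1+\dots+\alpha_r .
$$
Let $\lambda:V\to[0,\infty)$ be a definable Lipschitz function. We fix $\sigma>|\alpha|$ and $h>0$, and we set
$$
\Omega=\{\lambda>0\},\qquad\Omega_\epsilon=\{\lambda>\epsilon\},\qquad\psi=h\lambda^{-\sigma}-\re\varphi .
$$
In view of Proposition \ref{prop:derham} we have to study the regions
$$
P_a=\{\zeta\in\Omega;\ \re\varphi>h\lambda^{-\sigma}+a\}\qquad(a>0).
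$$

\subsection{A contraction toward the divisor}

Assume that $J=\{j;\ \alpha_j>0\}$ is not empty, and set $m(\zeta)=\big(\sum_{j\in J}|\zeta_j|^{-2}\big)^{-1/2}$. Then
\begin{equation}\label{eq:m}
m\le\min_{j\in J}|\zeta_j|\le|\varphi|^{-1/|\alpha|}.
\end{equation}
Let $\mu_\tau$ be the flow of
$$
\dot\zeta_j=-\frac{m^2}{\alpha_j|\zeta_j|^2}\,\zeta_j\quad(j\in J),\qquad\dot\zeta_j=0\quad(j\notin J).
$$
It preserves the arguments, and it decreases $\log|\zeta_j|$ at a rate at most $1/\alpha_j$ for $j\in J$. Hence $\mu_\tau:V\to V$ is defined for all $\tau\ge0$. Since $\sum_{j\in J}m^2/|\zeta_j|^2=1$, we have
\begin{equation}\label{eq:flow}
\varphi\circ\mu_\tau=e^\tau\varphi .
\end{equation}
Stability under rescalings of the coordinates is established in \cite{HP15} for regions defined by monomial inequalities. Here the inequality also involves the arbitrary function $\lambda$. For this reason the flow is chosen to act mainly on the smallest coordinate.

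\begin{lem}\label{lem:contraction}
If $a$ is large enough, then for $\zeta\in P_a$ and $\tau\ge0$ we have $\lambda(\mu_\tau\zeta)\ge\lambda(\zeta)/2$ and $\mu_\tau\zeta\in P_a$.
\end{lem}
\begin{proof}
Put $\gamma=1/|\alpha|-1/\sigma>0$. At $\zeta\in P_a$ we have $|\varphi|\ge h\lambda^{-\sigma}$ and $|\varphi|\ge a$, so
$$
|\varphi(\zeta)|^{-1/|\alpha|}=|\varphi(\zeta)|^{-1/\sigma}\,|\varphi(\zeta)|^{-\gamma}\le h^{-1/\sigma}a^{-\gamma}\lambda(\zeta).
$$
The speed of the flow is $O(m)$. Write $\lambda(\tau)=\lambda(\mu_\tau\zeta)$. As $\lambda$ is Lipschitz, \eqref{eq:m} and \eqref{eq:flow} give, for almost every $\tau$,
$$
|\lambda'(\tau)|\le Ca^{-\gamma}\lambda(0)\,e^{-\tau/|\alpha|},
$$
with $C$ independent of $a$ and $\zeta$. Take $a$ so large that $2\sigma Ca^{-\gamma}\le1$. Since $|\alpha|<\sigma$, integration gives $|\lambda(\tau)-\lambda(0)|\le\lambda(0)/2$. This in turn gives $|\lambda'/\lambda|\le1/\sigma$, and hence $\lambda(\tau)^{-\sigma}\le e^\tau\lambda(0)^{-\sigma}$. Therefore
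$$
\re\varphi(\mu_\tau\zeta)>e^\tau\big(h\lambda(0)^{-\sigma}+a\big)\ge h\lambda(\tau)^{-\sigma}+a .\qedhere
$$
\end{proof}

\subsection{Removal of the growth condition}

\begin{prop}\label{prop:model}
The restriction morphism
$$
\T^\bullet_\psi(\Omega)\longrightarrow\varprojlim_{\epsilon\to0}\T^\bullet_\psi(\Omega_\epsilon)
$$
is a quasi-isomorphism.
\end{prop}
\begin{proof}
We first show that $\T^\bullet_\psi(\Omega)\to\T^\bullet_\psi(\Omega_\epsilon)$ is a quasi-isomorphism for small $\epsilon$. By Hardt's triviality theorem \cite[Ch.~9]{vdD98} and polynomial boundedness, there are $\epsilon_0>0$ and $\sigma'\ge\sigma$ with the following properties. The map $\lambda:\Omega\to\R$ is trivial over $(0,\epsilon_0)$, and the map $(\lambda,\re\varphi):\Omega\to\R^2$ is trivial over
$$
\{(s,t);\ 0<s<\epsilon_0,\ t>s^{-\sigma'}\}.
$$
Choose $h'\ge1$ with $h'\lambda^{-\sigma'}\ge h\lambda^{-\sigma}$ on $\Omega$, and define $P'_a\subset P_a$ using $(\sigma',h')$ in place of $(\sigma,h)$.

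Let $0<\epsilon<\epsilon_1<\epsilon_0$. The region $\{t>h's^{-\sigma'}+a\}$ is preserved when $s$ is moved linearly to $\max\{s,\epsilon_1\}$ with $t$ fixed. Lifting this motion by the trivialization, we retract both $P'_a$ and $P'_a\cap\Omega_\epsilon$ by deformation onto $P'_a\cap\{\lambda\ge\epsilon_1\}$. In the same way, $\Omega_\epsilon\subset\Omega$ is a homotopy equivalence. Consider the commutative square of restrictions
$$
\begin{array}{ccc}
\varinjlim_a H^j(P_a)&\longrightarrow&\varinjlim_a H^j(P_a\cap\Omega_\epsilon)\\
\downarrow&&\downarrow\\
\varinjlim_a H^j(P'_a)&\longrightarrow&\varinjlim_a H^j(P'_a\cap\Omega_\epsilon).
\end{array}
$$
We have just seen that the lower arrow is bijective. So is the right one, because $h'\lambda^{-\sigma'}$ is bounded on $\Omega_\epsilon$, which makes the two families of subsets cofinal.

For the left arrow, let $a$ be large. If $\alpha=0$, both sets are empty. Otherwise Lemma \ref{lem:contraction} shows that $P_a$ and $P'_a$ are both stable under $\mu_\tau$. Along the orbits issuing from a compact subset of $P_a$, the function $\lambda$ has a positive lower bound while $\re\varphi\ge ae^\tau$. So this compact set is carried into $P'_a$ for large $\tau$. Hence $H_*(P_a,P'_a)=0$ and the left arrow is bijective.

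Thus the upper arrow is bijective. Our first claim follows from the five lemma, Proposition \ref{prop:derham} and Lemma \ref{lem:regularization}.

For $\epsilon'<\epsilon$, apply claim 4 of Lemma \ref{lem:basic} to the covering of $\Omega$ by $\Omega_{\epsilon'}$ and $\{0<\lambda<\epsilon\}$. It shows that $\T_\psi(\Omega_{\epsilon'})$ and $\T_\psi(\Omega)$ have the same image in $\T_\psi(\Omega_\epsilon)$. The projective system therefore satisfies the Mittag-Leffler condition in each degree. Since its cohomology is eventually constant, we may pass to the limit.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

In this section we prove C1 in the following uniform form.

\begin{teo}\label{teo:main}
Let $\M$ be a holonomic $\D_X$-module and $K\subset X$ a compact set. There exists $\sigma_0\ge0$ such that, for every subanalytic open set $U\subset K$, the morphism
$$
\Sol^*(U;\M)\longrightarrow R\Gamma(U;\Sol(\M))
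$$
is an isomorphism for $*=\st,\gev$, and for $*=(\sigma),\{\sigma\}$ with any real $\sigma>\sigma_0$.

If $\M$ is regular, one can take $\sigma_0=0$. If $n=1$, one can take for $\sigma_0$ the largest slope of $\M$ at the points of $K$.
\end{teo}

The proof is given in Subsection \ref{subsec:proof}, after some preparations.

\subsection{Weighted de Rham complexes}

Let $\lambda\ge0$ be a locally Lipschitz subanalytic function on $X$. We allow more general functions than $d_U$ in order to be able to pull them back. Set
$$
U=\{\lambda>0\},\qquad Z=\{\lambda=0\},\qquad w=h\lambda^{-\sigma}.
$$
Let $\T_w$ be the sheaf on $X$ whose sections over $W$ are the distributions on $U\cap W$ which belong to $\T_w(U\cap B)$ for a small coordinate ball $B$ around each point of $W$. It is a module over the differential operators with smooth coefficients, hence it is soft. On $U$ it is the sheaf of all distributions. For a bounded complex $\M$ with holonomic cohomology we set
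$$
\K_w(\M)=\T_w^{n,\bullet}\lt_{\D_X}\M .
$$

\begin{df}
We say that $\M$ has \emph{order at most $\sigma_0$} if $R\Gamma_Z\K_w(\M)=0$ for all $\sigma>\sigma_0$, all $h>0$ and every $\lambda$ as above defined on any open subset of $X$. It has \emph{locally finite order} if this holds near each point for some $\sigma_0$.
\end{df}

Having order at most $\sigma_0$ is a local property. It is preserved by shifts and by cones.

\begin{lem}\label{lem:localization}
Let $H$ be a hypersurface. Then $\T_w(*H)$ is the sheaf defined like $\T_w$, with $U\setminus H$ in place of $U$ and with the same weight $w$.
\end{lem}
\begin{proof}
Let $H=\{g=0\}$ near $\overline B$, and set $\Omega=U\cap B$. Since $1/g\in\E_0(\Omega\setminus H)$, restriction gives a map $\T_w(\Omega)[1/g]\to\T_w(\Omega\setminus H)$. It is injective, because a distribution of finite order supported in $H$ is killed by a power of $g$ \cite[Theorem 2.3.3]{Hor83}.

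Let $f$ be continuous on $\Omega\setminus H$, with $e^{-w}f$ moderate there. We have $\delta_{\Omega\setminus H}\ge c|g|\delta_\Omega$. So for large $N$ the function $g^Nf$ extends continuously by zero to $\Omega$, and $e^{-w}g^Nf$ is moderate on $\Omega$. Thus $f$ is in the image. The image is stable under differentiation, so the map is surjective.
\end{proof}

By a \emph{modification along $H$} we mean a proper holomorphic map $b:Y\to X$ from a complex manifold such that $D=b^{-1}(H)$ is a hypersurface and $b:Y\setminus D\to X\setminus H$ is an isomorphism. Let $\M$ be a holonomic module with $\M\simeq\M(*H)$. Its derived inverse image is equal to its own localization along $D$. It is therefore concentrated in degree $0$, and we denote it by $b^*\M$.

\begin{lem}\label{lem:modification}
In this situation $\K_w(\M)\simeq Rb_*\K_{w\circ b}(b^*\M)$. In particular, if $b^*\M$ has order at most $\sigma_0$, or locally finite order, then so does $\M$.
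\end{lem}
\begin{proof}
Since both modules are localized, we may replace the coefficients by $\T_w(*H)$ and $\T_{w\circ b}(*D)$. The Jacobian of $b$ is invertible in $\OO_Y(*D)$, so $\D_Y(*D)\simeq\D_{Y\to X}(*D)$. Hence
$$
\K_{w\circ b}(b^*\M)\simeq\T^{n,\bullet}_{w\circ b}(*D)\lt_{b^{-1}\D_X}b^{-1}\M .
$$
The preimage of a closed ball is covered by finitely many coordinate balls. The weighted spaces are invariant under definable diffeomorphisms and glue along finite definable coverings. Therefore Lemma \ref{lem:localization} gives $b_*\T^{n,\bullet}_{w\circ b}(*D)=\T_w^{n,\bullet}(*H)$ as complexes of right $\D_X$-modules. These sheaves are soft, and the projection formula proves the first claim.

The second claim follows from $R\Gamma_Z Rb_*\simeq Rb_*R\Gamma_{b^{-1}(Z)}$ and the compactness of the fibers of $b$, since $\lambda\circ b$ is again locally Lipschitz and subanalytic.
\end{proof}

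\subsection{Meromorphic connections}

Let $D$ be a normal crossing divisor in $Y$, locally $\{z_1\cdots z_r=0\}$, and let $\varpi:\widetilde Y\to Y$ be the real oriented blow-up along its components. Ramified coordinates are given by $t_j^N=z_j$ for $j\le r$ and $t_j=z_j$ for $j>r$.

\begin{df}\label{df:decomposed}
A meromorphic connection $\N$ with poles along $D$ is \emph{decomposed on sectors} if each $y\in\widetilde Y$ has a neighborhood over whose trace on $Y\setminus D$ there is a holomorphic basis $(e_i)$ of $\N$ satisfying the following conditions.
\begin{enumerate}
\item $\nabla e_i=-d\varphi_i\otimes e_i$. Each $\varphi_i$ is either $0$ or, in ramified coordinates centered at $\varpi(y)$, of the form $t^{-\alpha}u(t)$ with $\alpha\in\Z_{\ge0}^r\setminus\{0\}$ and $u$ a holomorphic unit.
\item The germs at $\varpi(y)$ of $\N$ and of the dual connection have coordinates of polynomial growth along $D$, in the basis $(e_i)$ and in the dual basis $(e_i^*)$ respectively.
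\end{enumerate}
\end{df}

The next statement combines the existence of good formal structures, due to Kedlaya \cite{Ke11} and Mochizuki \cite{Mo11}, with the asymptotic lifting theorem \cite{Ma84,Mo11,Sa13}. See also \cite[\S7.3]{DK16}.

\begin{teo}\label{teo:KM}
Let $\M$ be a meromorphic connection with poles along $H$. Locally on $X$ there is a modification $b$ along $H$ such that $b^{-1}(H)$ has normal crossings and $b^*\M$ is decomposed on sectors. Near a generic point of $H$, and everywhere if $n=1$, no modification is needed, and the $\varphi_i$ are the determinations of the formal exponential factors of $\M$.
\end{teo}

If $\M$ is regular, one can take all the $\varphi_i$ equal to $0$ by \cite{De70}.

\begin{prop}\label{prop:connection}
A meromorphic connection has locally finite order. A regular one has order at most $0$. If $n=1$, the order near a point is at most the largest slope at that point.
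\end{prop}
\begin{proof}
By Lemma \ref{lem:modification} and Theorem \ref{teo:KM}, it is enough to consider a connection $\N$ on $Y$ which is decomposed on sectors. Over a compact subset of $Y$, finitely many neighborhoods as in Definition \ref{df:decomposed} suffice. Let $\sigma_0$ be the maximum of the numbers $|\alpha|$ occurring in them, or $0$ if none occurs. Let $\sigma>\sigma_0$.

The stalks of $\N$ are projective over those of $\OO_Y(*D)$. Hence, up to a shift, $\K_w(\N)$ is the de Rham complex of $\N$ with coefficients in $\T_w(*D)$. Define a complex $\widetilde\K$ on $\widetilde Y$ in the same way, by imposing the condition $\T_w$ on the traces on $U\setminus D$ of small neighborhoods of the points of $\widetilde Y$. Its terms are modules over the smooth functions on $\widetilde Y$, hence soft. By Lemma \ref{lem:localization} and finite gluing, $R\varpi_*\widetilde\K\simeq\K_w(\N)[-n]$. So it suffices to show that
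\begin{equation}\label{eq:adjunction}
\widetilde\K\longrightarrow Rj_*j^{-1}\widetilde\K=j_*j^{-1}\widetilde\K
\end{equation}
is a quasi-isomorphism at each $y\in\widetilde Y$, where $j$ is the inclusion of $\varpi^{-1}(U)$.

By condition 2 of Definition \ref{df:decomposed} and the Cauchy inequalities, the basis $(e_i)$ splits $\widetilde\K$ into a direct sum near $y$. Multiplication by $e^{-\varphi_i}$ identifies the $i$-th summand with the ordinary de Rham complex of weight $\psi=w-\re\varphi_i$.

Fix $i$. Absorbing a root of $u$ in one coordinate $t_k$ with $\alpha_k>0$, we get coordinates $\zeta$ in which $\varphi_i=\zeta^{-\alpha}$. If $\varphi_i=0$ we take $\alpha=0$, which changes $\psi$ only by a constant. The polysectors $V$ of Section \ref{sec:model} are the traces of a fundamental system of neighborhoods $\widetilde V$ of $y$. Since $z$ is a holomorphic function of $\zeta$, the function $\lambda$ is Lipschitz and definable on $V$.

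If $\widetilde V'$ is relatively compact in $\widetilde V$, then $V'\cap\{\lambda>\epsilon\}$ is relatively compact in $\widetilde V\cap\varpi^{-1}(U)$. Consequently the stalk at $y$ of the $i$-th summand of \eqref{eq:adjunction} is
$$
\varinjlim_V\T^\bullet_\psi(V\cap\{\lambda>0\})\longrightarrow\varinjlim_V\varprojlim_\epsilon\T^\bullet_\psi(V\cap\{\lambda>\epsilon\}).
$$
This is a quasi-isomorphism by Proposition \ref{prop:model}. The first two claims follow.

If $n=1$, write a non-zero factor as $\varphi_i=z^{-k}u(z^{1/N})$, where $k\in\Q_{>0}$ is its slope, and use the coordinate $\zeta=z\,u^{-1/k}$ instead. Since $d\zeta/dz$ has a non-zero limit at the vertex, this is a definable bi-Lipschitz change of coordinates on a small sector. We have $\varphi_i=\zeta^{-k}$, so Proposition \ref{prop:model} applies as soon as $\sigma>k$.
\end{proof}

\subsection{Holonomic modules}

\begin{prop}\label{prop:holonomic}
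The conclusions of Proposition \ref{prop:connection} hold for all holonomic modules.
\end{prop}
\begin{proof}
We work near a point and argue by induction on the dimension $m$ of $S=\operatorname{supp}\M$. Choose a hypersurface $H$, possibly empty, such that $\dim(S\cap H)<m$, the set $S\setminus H$ is smooth of pure dimension $m$, and $\M|_{X\setminus H}$ is the direct image of a flat bundle on $S\setminus H$. The kernel and the cokernel of $\M\to\M(*H)$ are holonomic and supported in $S\cap H$. By induction we may assume $\M=\M(*H)$.

By embedded resolution, there is a modification $b$ along $H$ such that the closure $S'$ of $b^{-1}(S\setminus H)$ is smooth. The module $b^*\M$ is supported in $S'$. By Kashiwara's equivalence it is the direct image of a holonomic module $\N$ on $S'$, and $\N$ is a meromorphic connection with poles along $S'\cap b^{-1}(H)$.

Locally write $S'=\{y_1=\dots=y_c=0\}$. Let $\LL$ be the inverse image of $\N$ by the coordinate projection onto $S'$. The inverse image of $\LL$ on $S'$ is $\N$, so $b^*\M\simeq R\Gamma_{[S']}\LL\,[c]$. The complex $R\Gamma_{[S']}\LL$ is represented by
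$$
\LL\to\bigoplus_i\LL[y_i^{-1}]\to\dots\to\LL[(y_1\cdots y_c)^{-1}],
$$
whose terms are meromorphic connections. By Proposition \ref{prop:connection} and Lemma \ref{lem:modification}, $\M$ has locally finite order.

All these operations preserve regularity, which gives the second claim. If $n=1$, the kernel and the cokernel of $\M\to\M(*H)$ are supported at points. They are therefore regular, and the third claim follows.
\end{proof}

\subsection{Proof of the comparison theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By G1 and the compactness of $K$, it is enough to treat the open sets contained in a small neighborhood of a given point. We may thus assume that $X$ is a ball in $\CC^n$, that $\M$ has a finite free resolution $\LL_\bullet$, and that the dual holonomic module $\M^*$ has order at most $\sigma_0$. Duality preserves regularity and slopes, so Proposition \ref{prop:holonomic} provides the announced values of $\sigma_0$.

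Take $\lambda=d_U$ and $\sigma>\sigma_0$. We have $\rh_{\D_X}(\M,\T_w^{0,\bullet})\simeq\K_w(\M^*)[-n]$. Hence this complex has the same cohomology on $X$ as on $U$. Its restriction to $U$ is $\Sol(\M)$, and $\Gamma(X;\T_w)=\T_w(U)$. By Lemma \ref{lem:regularization}, the morphism
\begin{equation}\label{eq:fixed-h}
\Hom_\D\big(\LL_\bullet,\E_w(U)^{0,\bullet}\big)\longrightarrow\Hom_\D\big(\LL_\bullet,C^\infty(U)^{0,\bullet}\big)
\end{equation}
is a quasi-isomorphism for every $h>0$. Moreover
\begin{equation}\label{eq:interleave}
G^{\sigma,h}(U)\subset\E_w(U)\subset G^{\sigma,2h}(U).
\end{equation}
Taking inductive limits in \eqref{eq:fixed-h} and using \eqref{eq:explicit}, we get the cases $*=(\sigma)$ and $*=\st$. The case $*=\gev$ follows from Lemma \ref{lem:regularization}.

For $*=\{\sigma\}$ we take the projective limit as $h\to0$. The cohomology of the left-hand side of \eqref{eq:fixed-h} does not depend on $h$. So by \eqref{eq:interleave} it suffices to show $\varprojlim^1G_k=0$, where $G_k=G^{\sigma,2^{-k}}(U)$. Let $u_k\in G_k$ for $k\ge1$. Take cut-off functions $\chi_\epsilon\in C_c^\infty(U)$ equal to $1$ on $\{d_U\ge\epsilon\}$, with $\partial^\beta\chi_\epsilon=O(\epsilon^{-|\beta|})$. For $\epsilon$ small enough, depending on $k$, the function $c_k=\chi_\epsilon u_k$ satisfies
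$$
|\partial^\beta(u_k-c_k)|\le2^{-k}\exp(2^{1-k}d_U^{-\sigma})\qquad(|\beta|\le k).
$$
Then $v_k=\sum_{l\ge k}(u_l-c_l)-\sum_{l<k}c_l$ belongs to $G_k$, and $v_k-v_{k+1}=u_k$.
\end{proof}

\begin{cor}\label{cor:C1}
The assertion C1 holds for every holonomic module $\M$. Furthermore, on each relatively compact open subset of $X$, we have
$$
\Sol_{sa}^{\{\sigma\}}(\M)\simeq\Sol_{sa}^{(\sigma)}(\M)\simeq\Sol_{sa}^{\st}(\M)\simeq R\rho_{sa*}\Sol(\M)\qquad(\sigma>\sigma_0),
$$
where $\sigma_0$ is given by Theorem \ref{teo:main} for the closure of this subset.
\end{cor}
\begin{proof}
The first claim is the case $*=\gev$ of the theorem. In the other cases the theorem gives $\Sol^*_{sal}(\M)\simeq R\rho_{sal*}R\rho_{sa*}\Sol(\M)$. Apply $\rho^!_{sal}$. This functor commutes with taking solutions, as one sees on a finite free resolution. Finally $\rho^!_{sal}R\rho_{sal*}\simeq\mathrm{id}$, because $R\rho_{sal*}$ is fully faithful.
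\end{proof}

\section{Dependence on the exponent}\label{sec:jumps}

In this section we disprove C2. We call $\sigma>0$ a \emph{jump} of $\M$ if every open interval around $\sigma$ contains numbers $\sigma_1<\sigma_2$ for which $\Sol_{sa}^{(\sigma_1)}(\M)\to\Sol_{sa}^{(\sigma_2)}(\M)$ is not an isomorphism.

\subsection{Exponents below the largest slope}

The \emph{largest slope} of a meromorphic connection along a component of its polar divisor is the largest pole order of its exponential factors at a generic point of this component.

\begin{teo}\label{teo:jumps}
Let $\M$ be a holonomic module such that $\M(*H)$ is a meromorphic connection with poles along the hypersurface $H$. Assume that its largest slope $\kappa$ along some component of $H$ is positive. Let $0<\sigma<\sigma'$ with $\sigma<\kappa$. Then there are a subanalytic open set $U$ with Lipschitz boundary and a solution of $\M$ on $U$ which belongs to $H^0\Sol^{\{\sigma'\}}(U;\M)$ but not to $H^0\Sol^{(\sigma)}(U;\M)$.

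In particular, $\Sol^{(\sigma)}_{sa}(\M)\to\Sol^{(\sigma')}_{sa}(\M)$ is not an isomorphism. The same is true on $X_{sal}$, and with braces in place of parentheses.
\end{teo}
\begin{proof}
Take coordinates $(z_1,z')$ at a generic point of the component, with $H=\{z_1=0\}$. By Theorem \ref{teo:KM}, on a small polysector around any direction there is a solution $f=e^{\varphi}e_i^*$ of $\M$ with
$$
\varphi=-\varphi_i=z_1^{-\kappa}u(z_1^{1/N},z'),\qquad u(0)\neq0 .
$$
Let $|f|$ be the maximum modulus of the values of $f$ on a finite set of sections which generate $\M$ over $\D_X$ and $\M(*H)$ over $\OO_X(*H)$. Condition 2 of Definition \ref{df:decomposed} gives $C,k>0$ with
\begin{equation}\label{eq:size}
C^{-1}|z_1|^{k}e^{\re\varphi}\le|f|\le C|z_1|^{-k}e^{\re\varphi}.
\end{equation}

Choose the direction, on the ramified covering, along which $\arg\varphi$ tends to $\pi/2$. Then $\varphi=\sqrt{-1}\,\zeta^{-\kappa}$, where $\zeta=z_1v(z_1^{1/N},z')$ with $v$ a holomorphic unit, and the chosen direction is $\arg\zeta=0$. The map $(z_1,z')\mapsto(\zeta,z')$ is subanalytic and of class $C^1$ on a closed convex polysector, and its differential at $0$ is invertible. It therefore extends to a $C^1$ diffeomorphism near $0$.

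The numbers $\sigma_b=(\kappa-b)/(1+b)$, for rational $b\in(0,\kappa)$, are dense in $(0,\kappa)$. Choose $b$ with $\sigma<\sigma_b<\sigma'$. Write $x=\re\zeta$ and $y=\im\zeta$, and for small $\eta,R>0$ set
$$
U=\{0<x<R,\ \ -\eta x<y<x^{1+b},\ \ |z'|<R\}.
$$
In the coordinates $(\zeta,z')$ this is the product of a ball and a triangle with $C^1$ sides and non-zero angles. Hence $U$ is subanalytic and has Lipschitz boundary. Up to a bounded factor, $d_U$ can be computed in these coordinates.

We have $\re\varphi=|\zeta|^{-\kappa}\sin(\kappa\arg\zeta)$. At the points of $U$ with $y\le0$ this is not positive. At the points with $y>0$,
$$
\re\varphi\asymp y\,x^{-1-\kappa}\le x^{b-\kappa},\qquad d_U=O(x^{1+b}).
$$
Thus $\re\varphi\le C'd_U^{-\sigma_b}$ on $U$. Along the arc $y=x^{1+b}/2$, $z'=0$, as $x\to0$, we have $d_U\asymp x^{1+b}$ and
$$
\re\varphi\asymp x^{b-\kappa}\asymp d_U^{-\sigma_b}.
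$$
Since $U$ does not meet $H$, we also have $d_U\le|z_1|$. So the powers of $|z_1|$ in \eqref{eq:size} do not affect the exponent of growth. By the Cauchy inequalities $f$ has growth $\{\sigma'\}$, and the estimate along the arc shows that it does not have growth $(\sigma)$.

All the spaces $H^0\Sol^*(U;\M)$ are subspaces of the space of solutions on $U$. The last assertions follow from this and G3.
\end{proof}

\begin{cor}
\begin{enumerate}
\item A meromorphic connection satisfies C2 if and only if it is regular.
\item Let $n=1$ and let $\kappa$ be the largest slope of a holonomic module $\M$ at a point $p$. On a small disc centered at $p$, the set of jumps of $\M$ is exactly $(0,\kappa]$.
\end{enumerate}
\end{cor}
\begin{proof}
A regular connection has no jumps, by Corollary \ref{cor:C1} with $\sigma_0=0$. An irregular one has a positive slope along some component of its polar divisor \cite{De70}. By Theorem \ref{teo:jumps} its jumps contain an interval, which excludes C2. If $n=1$, Theorem \ref{teo:jumps} shows that every point of $(0,\kappa]$ is a jump, and Corollary \ref{cor:C1} with $\sigma_0=\kappa$ shows that there are no others.
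\end{proof}

\subsection{An example}

\begin{es}
Let $X=\CC$ with coordinate $z=x+\sqrt{-1}\,y$, and let $\M=\D_X/\D_X(z^2\partial_z+1)$. Its solution is $e^{1/z}$, and its solutions of polynomial growth were computed in \cite[\S7]{KS03}. For rational $b\in(0,1)$ set
$$
U_b=\{0<y<1/2,\ \ -y<x<y^{1+b}\}.
$$
This set crosses the Stokes line $x=0$ by a thin cusp. Since $\re(1/z)=x/|z|^2$, we have
$$
e^{1/z}\in G^{(\sigma)}(U_b)\iff\sigma\ge\frac{1-b}{1+b}.
$$
The module has only one slope, equal to $1$. The critical exponents of the sets $U_b$ are nevertheless all the rational numbers in $(0,1)$.
\end{es}

\appendix
\section{A de Rham theorem with exponential weights}\label{app}

Here we prove Proposition \ref{prop:derham}. For $\psi=0$ and subanalytic $\Omega$ it is the tempered Poincar\'e lemma, which goes back to \cite{Ka84}. We treat the weight as an additional variable, as is done for subanalytic weights in \cite{DK16}.

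\begin{lem}\label{lem:fiber}
Let $B\subset\R^N$ and $C\subset B\times\R$ be definable open sets. Assume that the projection $\pi:C\to B$ has a continuous definable section and that its fibers are intervals. Then, for every continuous definable $\psi$ on $B$, the map $\pi^*:\E^\bullet_\psi(B)\to\E^\bullet_{\psi\circ\pi}(C)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $x\mapsto(x,s(x))$ be the section. Let $I_x$ be the closed interval with center $s(x)$ and radius $\delta_C(x,s(x))/2$. By Lemma \ref{lem:basic} there is $\tilde s\in\E_0(B)$ with $\tilde s(x)\in I_x$.

For $(x,y)\in C$, let $\nu(x,y)$ be the minimum of $\delta_C(x,\cdot)$ on the convex hull of $I_x\cup\{y\}$. This function is positive, continuous and definable. So $1/\nu$ and $1/(\delta_B\circ\pi)$ are moderate on $C$, and $1/\nu(x,s(x))$ is moderate on $B$. It follows that three operators preserve the weighted spaces: $\pi^*$, the pull-back by the section $\tilde s$, and integration along the fiber from $\tilde s(x)$ to $y$. The usual homotopy formula then shows that $\pi^*$ is a homotopy equivalence.
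\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:derham}]
Set $\widehat\Omega=\{(t,x)\in\R\times\Omega;\ |t-\psi(x)|<1\}$. On this set the weights $t$ and $\psi(x)$ differ by a bounded function. By Lemma \ref{lem:fiber}, replacing $(\Omega,\psi)$ with $(\widehat\Omega,t)$ does not change the left-hand side of the statement. It does not change the right-hand side either, since $\widehat\Omega$ is homeomorphic to $\Omega\times(-1,1)$ over $\Omega$. Both identifications commute with restriction. We may therefore assume that $\psi=t$ is the first coordinate.

We regard $\E_t^\bullet$ as a complex of sheaves on the site of definable open subsets of $\Omega$, with finite coverings. We first show that it is exact in positive degrees. By Wilkie's theorem \cite{Wi05}, a bounded definable open set is a finite union of open cells. Applying the homeomorphism $s\mapsto s/\sqrt{1+s^2}$ to each coordinate, we see that every definable open set is a finite union of sets built from an interval $I$ of the $t$-axis by a chain of projections as in Lemma \ref{lem:fiber}. These projections preserve $t$. So it is enough to check that each $u\in\E_t(I)$ has a primitive in $\E_t(I)$. If $I$ is bounded below, we integrate $u$ from an interior point. Otherwise we integrate from $-\infty$, and use $\delta_I(s)\ge\delta_I(t)/(1+t-s)$ for $s\le t$.

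Next we compute the kernel in degree $0$. Let $W$ be a connected definable open set. If $t$ is bounded below on $W$, then $1\in\E_t(W)$. If it is not, there is a definable curve in $W$ along which $t\to-\infty$. On this curve $1/\delta_W$ is bounded by a power of $|t|$, so $e^{-t}$ is not moderate and $1\notin\E_t(W)$. Hence the kernel is $\varinjlim_a\CC_{\{t>-a\}}$, where $\CC_{\{t>-a\}}$ is the constant sheaf extended by zero.

Thus $\E^\bullet_t$ is an acyclic resolution of this sheaf. Since the coverings are finite, cohomology commutes with filtrant inductive limits. The cohomology of $\CC_{\{t>-a\}}$ on the definable site is the o-minimal cohomology of the pair $(\Omega,\{t\le-a\})$. By \cite{EJP06} and the triangulation theorem, it agrees naturally with singular cohomology. The families $\{t\le-a\}$ and $\{t<-a\}$ are cofinal, and the proposition follows.
\end{proof}

\end{document}
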